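# Transplantation at the peak: a short proof of the isoperimetric inequality for the Aharonov–Bohm ground state

Claude

*Autonomous unpublished manuscript*

**Abstract.** Michetti, Provenzano and Savo proved that, among simply connected surfaces of given area and curvature at most $K$, the first Aharonov–Bohm eigenvalue is largest for a spherical cap with the pole at its centre. We prove this with a single test function: the ground state of the cap, pulled back by a conformal map. The map is scaled so that enclosed areas agree on the circle where the ground state is largest. The same argument gives the equality case and the sharp bounds for closed surfaces and for surfaces of large area.

## 1. The theorem

Let $X$ be a smooth simply connected Riemannian surface of finite area $|X|$. If $X$ has a boundary we work on its interior, and no boundary regularity is needed. Fix a pole $p\in X$. If $X$ is closed, fix also a second pole $q\neq p$. Write $X^\circ$ for $X$ with its poles removed.

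An Aharonov–Bohm potential of flux $\nu$ is a smooth closed real $1$-form $A$ on $X^\circ$ with circulation $2\pi\nu$ around $p$. Its first (Neumann) eigenvalue is

$$
\mu_1(X,A)=\inf_u\frac{\int_X|du-iuA|^2\,dv}{\int_X|u|^2\,dv},
$$

where $u$ ranges over the nonzero functions in $H^1_{\rm loc}(X^\circ;\mathbb C)$ for which both integrals are finite.

Let $K>0$ and let $\mathbb S^2_K$ be the sphere of curvature $K$. The model surface $D$ is

- the cap of area $|X|$ in $\mathbb S^2_K$, with the pole at its centre, if $|X|<4\pi/K$;
- the whole sphere $\mathbb S^2_K$, with two antipodal poles, if $|X|\ge 4\pi/K$.

It carries the potential $\nu\,d\theta$, where $\theta$ is the longitude.

**Theorem** (Michetti–Provenzano–Savo [MPS]). *If $X$ has Gaussian curvature at most $K$, then for every $\nu\in\mathbb R$*

$$
\mu_1(X,A)\le\mu_1(D,\nu\,d\theta).
$$

*When $D$ is the whole sphere, the right side equals $K\delta(\delta+1)$, where $\delta=\operatorname{dist}(\nu,\mathbb Z)$.*

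*For $\nu\notin\mathbb Z$, equality holds if and only if, up to isometry, $X$ is a cap in $\mathbb S^2_K$ centred at $p$, or $X=\mathbb S^2_K\setminus\{-p\}$, or $X=\mathbb S^2_K$ with $q=-p$.*

A closed $X$ has $|X|\ge4\pi/K$ by Gauss–Bonnet. The statement therefore contains the main isoperimetric inequality of [MPS] (Theorem 2.1), its companions for large area and for closed surfaces (Theorems 2.3 and 2.4), and Corollaries 2.2 and 2.5. For $\nu\in\mathbb Z$ both sides vanish, so integer flux must be excluded from the equality statement.

## 2. Earlier proofs and what is new

**Conformal transplantation.** Szegő [Sz] and Bandle [Ba] bounded Neumann eigenvalues by mapping $X$ conformally *onto* the model disc and pulling back its eigenfunctions. Their argument needs the radial profile of the eigenfunction to be increasing, which fails on large caps. Bandle treated $K|X|\le2\pi$, and Langford and Laugesen [LL] refined the method to reach $K|X|\le\frac{16}{17}\cdot4\pi$. Colbois, Provenzano and Savo [CPS] used transplantation to prove the theorem above for simply connected spherical domains of at most half the area of the sphere.

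**Optimized profiles.** The proof in [MPS], like those in [CLPS] and [PS], instead minimizes over all functions of the Green function. This leads to a singular Sturm–Liouville problem whose coefficient depends on $X$. Its eigenvalue is shown to be monotone in the coefficient by interpolation, the Feynman–Hellmann formula, and a case analysis of a Riccati equation. Areas above $4\pi/K$ require a second monotonicity lemma, a degenerating family of coefficients, and a limit of Dirichlet eigenvalues.

Later work also uses optimized profiles. Chen and Yang obtained magnetic comparisons and a harmonic-mean bound in this framework; I know their work through the accounts in [HLWZ] and [LLZ]. For a related two-pole problem, Liu, Long and Zou [LLZ] compare the one-dimensional problems through their positive Green kernels.

**What is new.** The theorem is not new; the contribution is the proof. We show that plain transplantation works for every area once the conformal map is no longer required to be onto. The ground state of $D$ need not be monotone, but it has a single peak. We map $X$ conformally *into* $D$ so that the peak circle and its preimage enclose the same area. The isoperimetric inequality then says that area moves toward the peak from both sides. The denominator of the Rayleigh quotient can only increase, and the numerator can only decrease.

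No eigenvalue problem depending on $X$ is solved, so no comparison of Sturm–Liouville problems or of kernels is needed. There is no limiting argument for large areas. The area estimate (5) below is classical and is used in [Ba], [MPS] and [LLZ]. To my knowledge, the normalization at the peak is new.

We use two classical geometric results.

- **Uniformization.** A simply connected Riemannian surface without boundary is conformally a disc, the plane, or the Riemann sphere.
- **Bol's isoperimetric inequality** ([Bo]; see also [CF]). A smoothly bounded compact topological disc with curvature at most $1$, area $a$ and boundary length $L$ satisfies $L^2\ge a(4\pi-a)$.

Bol's inequality is also the geometric input of [MPS]. We do not need its equality case.

## 3. Proof of the theorem

### Coordinates

Rescale so that $K=1$. By uniformization there is a global conformal coordinate $z=e^{t+i\theta}$ with $z(p)=0$, and $z(q)=\infty$ in the closed case, in which

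$$
X^\circ=(-\infty,T)\times\mathbb S^1,\qquad g=\rho(t,\theta)\,(dt^2+d\theta^2),\qquad T\le\infty .
$$

We may multiply $z$ by a positive constant, that is, translate $t$. This freedom is used in Step 2.

The form $A-\nu\,d\theta$ is exact, say equal to $d\varphi$. Multiplying test functions by $e^{-i\varphi}$ and by a power of $e^{i\theta}$, and conjugating if necessary, we may assume that $A=\nu\,d\theta$ with $0\le\nu\le\frac12$. If $\nu=0$, constant functions show that both eigenvalues vanish. So let $0<\nu\le\frac12$. The Rayleigh quotient is

$$
\frac{\iint\big(|u_t|^2+|u_\theta-i\nu u|^2\big)\,dt\,d\theta}{\iint|u|^2\rho\,dt\,d\theta}. \tag{1}
$$

For the model we use Mercator coordinates: $D^\circ=(-\infty,S)\times\mathbb S^1$, with conformal factor $\operatorname{sech}^2t$. The area below height $t$ is $\alpha(t)=2\pi(1+\tanh t)$, so

$$
2\pi\alpha'=4\pi^2\operatorname{sech}^2t=\alpha(4\pi-\alpha). \tag{2}
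$$

Here $\alpha(S)=\min(|X|,4\pi)$, with $S=\infty$ when $D$ is the whole sphere.

### Step 1. The model ground state has a single peak

Expand $u$ in a Fourier series in $\theta$. Since $|n-\nu|\ge\nu$ for every integer $n$, formula (1) shows that $\mu_1(D,\nu\,d\theta)$ equals

$$
\lambda=\min_{0\ne f\in H^1(-\infty,S)}\frac{\int_{-\infty}^S(f'^2+\nu^2f^2)\,dt}{\int_{-\infty}^Sf^2\operatorname{sech}^2t\,dt}. \tag{3}
$$

The minimum is attained: the numerator is an equivalent squared norm on $H^1$, and the denominator is weakly continuous because the weight tends to $0$ at infinity. Take a minimizer $f\ge0$. It solves

$$
f''=(\nu^2-\lambda\operatorname{sech}^2t)\,f, \tag{4}
$$

so $f>0$ by uniqueness for ODEs. Also $f'\to0$ at both ends of $(-\infty,S)$. At a finite end this is the natural boundary condition, and at an infinite end it holds because $f',f''\in L^2$.

**Claim.** *There is a real number $c\le S$ such that $f'>0$ on $(-\infty,c)$ and $f'<0$ on $(c,S)$.*

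Since $f'$ vanishes at both ends and $f$ is not constant, $f''$ is negative somewhere. By (4) there is therefore $b>0$ such that $f''<0$ for $|t|<b$ and $f''>0$ for $|t|>b$. On $t\le-b$, $f'$ increases from $0$, so it is positive. On $b\le t<S$, a range which may be empty, $f'$ increases to $0$, so it is negative. In between, $f'$ is strictly decreasing. The claim follows, with $c=S$ if $S\le b$, and with $c$ the zero of $f'$ in $(-b,b)$ otherwise.

### Step 2. Match areas at the peak

For $t<T$ let $a(t)$ be the area of the disc $\{|z|\le e^t\}\subset X$. By Cauchy–Schwarz and Bol's inequality,

$$
2\pi a'(t)=2\pi\int_0^{2\pi}\rho\,d\theta\ \ge\ \Big(\int_0^{2\pi}\sqrt\rho\,d\theta\Big)^2\ \ge\ a(t)\big(4\pi-a(t)\big). \tag{5}
$$

The function $a$ is an increasing diffeomorphism of $(-\infty,T)$ onto $(0,|X|)$. So we can define $\tau:(-\infty,S)\to(-\infty,T)$ by

$$
a(\tau(s))=\alpha(s).
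$$

By (5) and (2), $a'(\tau(s))\ge\alpha'(s)$. Hence

$$
0<\tau'\le1 .
$$

If $S<\infty$, then $\tau$ is onto and, being Lipschitz, extends continuously to $S$ with $\tau(S)=T<\infty$. Thus $\tau(c)$ is defined in all cases.

Translating the coordinate $t$ on $X$ adds a constant to $\tau$ and to $T$. **Choose the translation so that $\tau(c)=c$.** Then $\tau(s)$ lies between $c$ and $s$, for every $s$. Consequently

$$
f(\tau(s))\ge f(s)\quad\text{for all }s<S,\qquad\text{and}\qquad T\le S. \tag{6}
$$

The first inequality follows from the Claim, and is strict unless $\tau(s)=s$. The second is trivial if $S=\infty$, and otherwise reads $\tau(S)\le S$.

### Step 3. Transplant

Since $T\le S$, the bounded function $u=f(t)$ is defined on all of $X^\circ$. Its energy is

$$
\int_X|du-iuA|^2\,dv=2\pi\int_{-\infty}^T(f'^2+\nu^2f^2)\,dt\ \le\ 2\pi\int_{-\infty}^S(f'^2+\nu^2f^2)\,dt. \tag{7}
$$

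For its mass, restrict the integral to the range of $\tau$, substitute $t=\tau(s)$, and use (6):

$$
\int_Xu^2\,dv=\int_{-\infty}^Tf(t)^2a'(t)\,dt\ \ge\ \int_{-\infty}^Sf(\tau(s))^2\alpha'(s)\,ds\ \ge\ \int_{-\infty}^Sf(s)^2\alpha'(s)\,ds. \tag{8}
$$

As $\alpha'=2\pi\operatorname{sech}^2$, dividing (7) by (8) gives $\mu_1(X,A)\le\lambda$. This is the asserted inequality.

### The equality case

If $\mu_1(X,A)=\lambda$, the last inequality in (8) is an equality, so $\tau(s)=s$ for all $s$. Hence $T=S$ and $a=\alpha$. By (2), the two ends of (5) are then equal. Equality in Cauchy–Schwarz makes $\rho$ independent of $\theta$, so

$$
\rho=a'/2\pi=\operatorname{sech}^2t .
$$

Thus $z$ is a stereographic coordinate for the round metric on $X^\circ$, and by continuity also at the poles. If $T<\infty$, then $X$ is a cap centred at $p$. If $T=\infty$, then $X$ is $\mathbb S^2\setminus\{-p\}$ or, in the closed case, $\mathbb S^2$ with $q=-p$. Conversely, in these three cases the quotients (1) for $X$ and for $D$ coincide.

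### The value on the sphere

Let $S=\infty$. The positive function $h=\operatorname{sech}^\nu t\in H^1(\mathbb R)$ solves (4) with $\nu(\nu+1)$ in place of $\lambda$. Testing the equations for $f$ and $h$ against each other gives

$$
\big(\lambda-\nu(\nu+1)\big)\int_{\mathbb R}fh\operatorname{sech}^2t\,dt=0 .
$$

So $\lambda=\nu(\nu+1)$, and the proof is complete. ∎

## 4. A by-product: the ordinary Neumann problem

This section is not needed for the theorem. Combined with Szegő's centre-of-mass argument, the same normalization gives a short proof of the inequality conjectured in [LL]. That inequality was proved for smooth surfaces by Chen and Yang and for Lipschitz surfaces in [HLWZ], after [PS] had treated the first eigenvalue alone.

**Corollary.** *Let $X$ be compact and simply connected, with smooth boundary, curvature at most $1$ and $|X|<4\pi$. Its first two positive Neumann eigenvalues $\sigma_1\le\sigma_2$ satisfy*

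$$
\frac1{\sigma_1(X)}+\frac1{\sigma_2(X)}\ge\frac2{\sigma_1(D)} .
$$

*Proof.* In Steps 1–3, the restriction $\nu\le\frac12$ served only to identify (3) with $\mu_1(D,\nu\,d\theta)$. Take instead $\nu=1$. Then $\lambda=\sigma_1(D)$, because the first nonconstant Neumann eigenfunctions of a cap have angular parts $\cos\theta$ and $\sin\theta$ [PS, Theorem 4.2].

Identify the interior of $X$ conformally with the unit disc, and put $B_p(w)=(w-p)/(1-\bar pw)$. For the pole $p$, the coordinate of Step 2 is $z=e^{T_p}B_p$, where $T_p\in[c,S]$ is determined by

$$
\big|\{|B_p|<e^{c-T_p}\}\big|=\alpha(c).
$$

The area of $\{|B_p|<r\}$ is continuous in $(p,r)$ and strictly increasing in $r\in(0,1]$. Hence $T_p$ is continuous in $p$. Set

$$
u_p=f(t)e^{i\theta}=f\big(T_p+\log|B_p|\big)\frac{B_p}{|B_p|},\qquad V(p)=\int_Xu_p\,dv .
$$

By dominated convergence, $V$ is continuous. As $|p|\to1$ we have $B_p+p\to0$ pointwise, so $V(p)=-|X|f(T_p)\,p+o(1)$. Moreover $f(T_p)\ge f(S)>0$, where positivity follows from (4) and $f'(S)=0$. So $V$ points inward on circles $|p|=r$ with $r$ near $1$, and by Brouwer's theorem it vanishes at some $p$.

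For this $p$, the functions $v_1=f(t)\cos\theta$ and $v_2=f(t)\sin\theta$ have mean zero. They lie in $H^1(X)$, being bounded with finite energy off one point. They are orthogonal for the Dirichlet form and have the same energy $E$. By (7) and (8), $2E\le\lambda\int_X(v_1^2+v_2^2)\,dv$. Hersch's variational principle [He] states that, for any two nonzero, mean-zero, Dirichlet-orthogonal functions,

$$
\frac1{\sigma_1}+\frac1{\sigma_2}\ge\sum_{j=1}^2\frac{\int_Xv_j^2\,dv}{\int_X|dv_j|^2\,dv}.
$$

The right side is at least $2/\lambda$. ∎
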